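\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\mbf}{\mathbf}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\fdeg}{fdeg}
\DeclareMathOperator{\od}{od}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[A uniqueness property of unipotent discrete series]{On a uniqueness property of almost all unipotent discrete series representations}
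\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Opdam proved that the formal degree of a supercuspidal unipotent representation of a classical $p$-adic group, viewed as a rational function of $q$, singles out its Langlands parameter among the unramified ones, up to twisting. We study arbitrary unipotent discrete series of the unramified symplectic and special orthogonal groups of rank $n$. We prove that the same uniqueness holds outside a proportion $e^{-c\sqrt n}$ of these representations, and that the numerical value of the formal degree over one field already suffices. Outside a proportion $e^{-n^\kappa}$, for any $\kappa<1/4$, this number singles out the parameter among \emph{all} discrete parameters, ramified or not, up to quadratic twists. For orthogonal groups the first bound is optimal up to the value of $c$.
\end{abstract}

\maketitle
\tableofcontents

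\section{Introduction}

We work over a non-archimedean local field $K$ whose residue field has $\bq$ elements. For a semisimple $K$-group $\mbf G$, the local Langlands correspondence should attach to each discrete series representation $\pi$ of $\mbf G(K)$ a discrete parameter
\[
\varphi_\pi:W_K\times\mbf{SL}_2(\CC)\to{}^LG .
\]
Few invariants of $\pi$ are available by which $\varphi_\pi$ could be recognized. One of them is the formal degree. Hiraga, Ichino and Ikeda \cite{HII} conjectured that
\begin{equation}\label{eq:HII}
\fdeg(\pi)=C_\pi\,\gamma(\varphi_\pi),
\end{equation}
where $\gamma(\varphi)$ is the absolute value at $0$ of the adjoint $\gamma$-factor and $C_\pi$ is an explicit rational number.

For \emph{unipotent} representations of groups that split over an unramified extension, the correspondence was constructed by Lusztig \cite{Lu} in the simple adjoint case and by Solleveld \cite{So} in general. The parameters are unramified, and \eqref{eq:HII} is a theorem \cite{Re,Op,FOS}. Both sides are then values at $q=\bq$ of rational functions. One may ask whether $\varphi_\pi$ is, up to twisting by weakly unramified characters, the only discrete unramified $\varphi$ such that
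\begin{equation}\label{eq:rat}
\fdeg(\pi,q)=C\,\gamma(\varphi,q)\qquad\text{for some }C\in\QQ^\times .
\end{equation}
For split exceptional groups this goes back to Reeder \cite{Re}. For classical groups the question is the starting point of Feng and Opdam \cite{FO}; see also \cite[Remark 4.13]{CO}. Their main theorem answers it affirmatively for \emph{supercuspidal} $\pi$. The later uniqueness theorems \cite{Op2}, \cite[Theorem 2.1]{FOS} characterize the map $\pi\mapsto\varphi_\pi$ as a whole, using Plancherel densities and further compatibilities. They do not say what a single formal degree determines.

A symplectic or orthogonal group of rank $n$ has $\exp((\pi\sqrt{2/3}+o(1))\sqrt n)$ discrete unramified parameters, and only $O(\sqrt n)$ of them carry a supercuspidal representation. Our main result covers all but an exponentially small proportion. It also allows \eqref{eq:rat} to be replaced by a relation between two real numbers,
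\begin{equation}\label{eq:num}
\fdeg(\pi)=2^i\,\bq^{j/2}\,\gamma(\varphi)\qquad\text{for some }i,j\in\ZZ .
\end{equation}
This relation makes sense for ramified $\varphi$ too. It is satisfied by $\varphi_\pi$, since $C_\pi$ is a power of $2$ for the groups in question. We state the result here for representations; Theorem \ref{thm:A} counts parameters as well.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $0<\kappa<1/4$, let $n$ be sufficiently large in terms of $\kappa$ alone, and let $\mbf G$ be one of the unramified groups $\mbf{SO}_{2n+1}$, $\mbf{Sp}_{2n}$, $\mbf{SO}_{2n}$, $\mbf{SO}^*_{2n}$.
\begin{enumerate}
\item[(a)] For all but a proportion at most $e^{-c\sqrt n}$ of the unipotent discrete series $\pi$ of $\mbf G(K)$, every discrete unramified parameter satisfying \eqref{eq:rat} or \eqref{eq:num} is a weakly unramified twist of $\varphi_\pi$.
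\item[(b)] For all but a proportion at most $e^{-n^\kappa}$ of these $\pi$, every discrete parameter satisfying \eqref{eq:num}, ramified or not, is a quadratic twist of $\varphi_\pi$.
\end{enumerate}
For $\mbf{Sp}_{2n}$ the twists are trivial.
\end{thm}

The exceptional set in (a) cannot be removed. For orthogonal groups its size can even be a positive power of the number of parameters, so the bound is optimal up to the value of $c$.

\begin{thm}\label{thm:sharp}
There is $c'>0$ with the following property. Let $\mbf G$ be $\mbf{SO}_{2n+1}$, $\mbf{SO}_{2n}$ or $\mbf{SO}^*_{2n}$, with $n$ sufficiently large and congruent modulo $62$ to $58$, $4$ or $35$ respectively. For at least $e^{c'\sqrt n}$ discrete unramified parameters $\varphi$ there is a discrete unramified $\varphi'$, not a twist of $\varphi$, such that $\gamma(\varphi',q)/\gamma(\varphi,q)$ is a power of $2$.
\end{thm}

Theorem \ref{thm:main} does not say that a given supercuspidal representation is non-exceptional. For those we sharpen the theorem of \cite{FO}, using it as input.

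\begin{cor}\label{cor:cusp}
Let $\bq\neq2$ and let $\pi$ be a supercuspidal unipotent representation of an inner form of one of the four groups above. If $\varphi$ is discrete and unramified and the number $\fdeg(\pi)/\gamma(\varphi)$ is a power of $2$, then $\varphi$ is a weakly unramified twist of $\varphi_\pi$.
\end{cor}

Two points remain open. We do not know whether \eqref{eq:rat} has any exceptional solution at all for $\mbf{Sp}_{2n}$, nor whether the exponent $1/4$ in (b) can be increased.

Let us outline the proof. An unramified parameter is a pair of partitions with distinct parts, which we encode by Laurent polynomials $P,Q$ in a variable $y$. Its $\gamma$-factor is encoded by a polynomial $J$ that is quadratic in $D=P-Q$ and $S=P+Q$. The square of $S$ enters only as $S(y^2)^2$, so the coefficients of $J$ in degrees $\equiv2\pmod 4$ depend \emph{linearly} on $S$.

Suppose that two essentially different pairs have the same $J$. Using this linearity we recover the first pair from the polynomial $D$ of the second and the few large parts of both. The recovery can fail only if the coefficients of the first $D$ obey a short linear recurrence at every other index, and this is exponentially rare. There are exponentially fewer polynomials $D$ than pairs, so few pairs have a partner.

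The argument still works when the two polynomials $J$ differ by a prescribed error term. Zsigmondy's theorem shows that \eqref{eq:num} introduces only a small error term. A second moment estimate shows that a ramified competitor has one dominant inertial type, and its other inertial types go into the error term too.

The paper is organized as follows. Section \ref{sec:conv} fixes notations. In Section \ref{sec:gamma} we compute $J$ for every discrete parameter, prove Corollary \ref{cor:cusp} and formulate the main theorem. Section \ref{sec:count} contains the counting arguments. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:proof}.

\section{Conventions and notations}\label{sec:conv}

\subsection{The groups and their discrete parameters}

Let $I_K\subset W_K$ be the inertia group, $\Frob$ a geometric Frobenius element and $\omega$ the unramified character of order $2$. We write $\nu_a$ for the irreducible representation of $\mbf{SL}_2(\CC)$ of dimension $a$.

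Throughout, $\mbf G$ is one of the groups of Theorem \ref{thm:main}, where $\mbf{SO}^*_{2n}$ is the unramified non-split form. Put $\sigma=1$ for $\mbf{SO}_{2n+1}$ and $\sigma=-1$ otherwise. Put $N=2n+1$ for $\mbf{Sp}_{2n}$ and $N=2n$ otherwise. No constant in this paper depends on $K$.

We use the following description from \cite[\S\S 4, 8]{GGP}. A parameter $\varphi$ gives an $N$-dimensional representation $V$ of $W_K\times\mbf{SL}_2(\CC)$, symplectic if $\sigma=1$ and orthogonal if $\sigma=-1$. Its determinant is $\omega$ for $\mbf{SO}^*_{2n}$ and trivial otherwise. The parameter is discrete exactly when $V$ is a sum of distinct irreducible representations, all self-dual of the same sign as $V$. The class of $V$ determines the class of $\varphi$, except for even orthogonal groups when all summands have even dimension. The adjoint representation $\mathfrak g^\vee$ is the $\sigma$-eigenspace of the flip on $V\otimes V$.

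A \emph{quadratic twist} of $\varphi$ is a parameter for $\mbf G$ with representation $\chi\otimes V$, where $\chi^2=1$. The \emph{weakly unramified twists} are those with $\chi\in\{1,\omega\}$. For $\mbf{Sp}_{2n}$ the determinant forces $\chi=1$.

\subsection{Unramified parameters and unipotent discrete series}\label{sub:unr}

Call a positive integer $a$ \emph{admissible} if $(-1)^a=\sigma$. A \emph{pair} $\lambda=(\lambda_+,\lambda_-)$ consists of two partitions with distinct admissible parts. Its size is $|\lambda|=|\lambda_+|+|\lambda_-|$, and $\ell(\lambda)$ is its total number of parts. Let $\sP$ be the set of pairs of size $N$ such that $|\lambda_-|$ is odd for $\mbf{SO}^*_{2n}$ and even otherwise. The discrete unramified parameters are the $\varphi_\lambda$ with $\lambda\in\sP$, given by
\[
V=\bigoplus_{a\in\lambda_+}\nu_a\ \oplus\bigoplus_{a\in\lambda_-}\omega\otimes\nu_a .
\]

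By \cite{So} and \cite[Theorem 2.1]{FOS}, the unipotent discrete series of the quasi-split group $\mbf G(K)$ with parameter $\varphi_\lambda$ correspond to the characters of $C_{G^\vee}(\varphi_\lambda)/Z(G^\vee)$. This elementary abelian group has order $2^{\ell(\lambda)-2}$ for even orthogonal $\mbf G$, and $2^{\ell(\lambda)-1}$ otherwise. For $z\in\{1,2\}$ let $\PP_z$ be the probability measure on $\sP$ with weights proportional to $z^{\ell(\lambda)}$. Thus $\PP_1$ counts parameters and $\PP_2$ counts representations.

By \cite[Theorem 2]{FOS}, \eqref{eq:HII} holds for the unipotent discrete series of every inner form of $\mbf G$, with the Haar measure of \cite{HII} and $C_\pi=\dim(\rho_\pi)/|C_{G^\vee}(\varphi_\pi)|$. The enhancement $\rho_\pi$ is an irreducible representation of a $2$-group, so $C_\pi\in2^\ZZ$.

\subsection{Laurent polynomials}

For $f\in\QQ[y^{\pm1}]$ let $\deg f$ be the largest exponent occurring in $f$, with $\deg 0=-\infty$. Let $\|f\|$ be the sum of the absolute values of the coefficients, and let $M(f)$ be the coefficient of $s^2$ in $f(e^s)$. We put
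\[
[a]=y^a-y^{-a},\quad \{a\}=y^a+y^{-a},\quad \vartheta=\frac{[1]}{\{1\}}=\frac{[1]^2}{[2]},\quad (\Psi_jf)(y)=f(y^j),\quad \Psi=\Psi_2 .
\]
The character of $\nu_a$ is $\ch\nu_a=[a]/[1]$. To a pair $\lambda$ we attach
\[
P_\lambda=\sum_{a\in\lambda_+}[a],\qquad Q_\lambda=\sum_{a\in\lambda_-}[a],\qquad S_\lambda=P_\lambda+Q_\lambda,\qquad D_\lambda=P_\lambda-Q_\lambda .
\]
For any $P,Q$, with $S=P+Q$ and $D=P-Q$, define
\begin{equation}\label{eq:J}
J(P,Q)=D^2+2\Psi(PQ)+\sigma\vartheta\,\Psi S=D^2+\tfrac12\Psi(S^2-D^2)+\sigma\vartheta\,\Psi S .
\end{equation}
We write $J_\lambda=J(P_\lambda,Q_\lambda)$.

\section{Adjoint $\gamma$-factors of discrete Langlands parameters}\label{sec:gamma}

\subsection{The polynomial attached to a $\gamma$-factor}

For an unramified representation $\mathcal V=\bigoplus_a\mathcal V_a\otimes\nu_a$ put
\[
f_{\mathcal V}(q)=\prod_a\frac{\det(1-q^{-(a-1)/2}\Frob\mid\mathcal V_a)}{\det(1-q^{-(a+1)/2}\Frob\mid\mathcal V_a)} .
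\]
Let $f_\varphi$ be this function for $\mathcal V=(\mathfrak g^\vee)^{I_K}$. We use an additive character of order $0$. For discrete $\varphi$ we then have \cite[\S2]{GR}
\begin{equation}\label{eq:gamma}
\gamma(\varphi)=\bq^{\mathfrak a/2}\,|f_\varphi(\bq)|,
\end{equation}
where $\mathfrak a\in\ZZ$ is the Artin conductor of $\mathfrak g^\vee$. An unramified summand $\eta\otimes\nu_a$ contributes $a-1$ to $\mathfrak a$.

For a function $f=Cq^i\prod_{k\ge1}(1-q^k)^{m_k}$ we define
\[
\langle f\rangle=-2\sum_k m_k[k]^2 .
\]
This turns products into sums, and $\langle f\rangle$ determines the exponents $m_k$.

Let $\sR_j^\pm$ be the $j$-dimensional unramified representation on which the eigenvalues of $\Frob$ are the $j$-th roots of $\pm1$. Then $\det(1-x\Frob\mid\sR^\pm_j)=1\mp x^j$. Let $U$ be a representation of $\mbf{SL}_2(\CC)$ such that $j(a-1)$ is even for each constituent $\nu_a$. From $[k]^2-[l]^2=[k-l][k+l]$ and $1+x=(1-x^2)/(1-x)$ we obtain
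\begin{equation}\label{eq:basic}
\langle f_{\sR_j^+\otimes U}\rangle=2\Psi_j([1]^2\ch U),\qquad
\langle f_{\sR_j^-\otimes U}\rangle=2(\Psi_{2j}-\Psi_j)([1]^2\ch U).
\end{equation}
In the first formula $U$ must not contain $\nu_1$. In both, the constant $C$ lies in $\pm2^\ZZ$.

\subsection{Decomposition into blocks}

Let $\varphi$ be discrete. We collect the summands $\tau\otimes\nu_a$ of $V$ into \emph{blocks}, according to the class of $\tau$ modulo unramified twists. Fix a block $b$ and a self-dual $\tau$ in its class, of sign $\epsilon$.

By Clifford theory $\tau|_{I_K}=\bigoplus_{i\in\ZZ/t}\rho_i$, where the $\rho_i$ are irreducible, distinct and permuted cyclically by $\Frob$. An unramified character fixes $\tau$ exactly when its order divides $t$. So the class has just one other self-dual member, namely $\tau'=\eta\otimes\tau$ with $\eta(\Frob)=e^{\pi\sqrt{-1}/t}$. Moreover $\rho_i^\vee\simeq\rho_{i+h}$ with $h=0$ or $h=t/2$.

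The block has the form $\tau\otimes U\oplus\tau'\otimes U'$. We put
\[
P=[1]\ch U,\quad Q=[1]\ch U',\quad \sigma_b=\sigma\epsilon,\quad N_b=\dim U+\dim U',\quad n_b=tN_b .
\]
Each of $U$ and $U'$ is a sum of distinct $\nu_a$ with $a$ of one parity, and $(-1)^a=\sigma_b$ in $U$. Since $\dim\tau\ge t$, we have $\sum_bn_b\le N$.

\begin{prop}\label{prop:block}
The function $f_\varphi$ has the form $\pm2^jq^i\prod_k(1-q^k)^{m_k}$, and $J(\varphi):=\langle f_\varphi\rangle$ equals $\sum_bJ_b$. Here, with $S=P+Q$ and $D=P-Q$,
\begin{equation}\label{eq:Jb}
J_b=\Psi_t\big(D^2+2\Psi(PQ)\big)+\sigma_b\cdot
\begin{cases}\Psi_t(\vartheta\,\Psi S)&\text{if }h=0,\\ (2\Psi_h-\Psi_t)(\vartheta\,\Psi D)&\text{if }h=t/2.\end{cases}
\end{equation}
In particular $J(\varphi_\lambda)=J_\lambda$.
\end{prop}

\begin{proof}
The tensor product of two different blocks has no $I_K$-invariants, so we may treat each block separately. Write the invariant tensor of $\tau\otimes\tau$ as $\sum_i\xi_i$ with $\xi_i\in\rho_i\otimes\rho_{i+h}$. The $\xi_i$ form a basis of $(\tau\otimes\tau)^{I_K}$. The element $\Frob$ permutes them cyclically, and the flip sends $\xi_i$ to $\epsilon\xi_{i+h}$. Hence this space is $\sR_t^+$, with flip $\epsilon\Frob^h$. Twisting by $\eta$ shows that $(\tau\otimes\tau')^{I_K}=\sR_t^-$. It also shows that $\tau'$ has sign $\epsilon$ if $h=0$ and sign $-\epsilon$ if $h=t/2$.

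Write $U^{(1)}=\mathrm{Sym}^2U$ and $U^{(-1)}=\bigwedge^2U$, so that $2[1]^2\ch U^{(\pm1)}=P^2\pm\vartheta\,\Psi P$. The square of $\tau\otimes U$ contributes to $(\mathfrak g^\vee)^{I_K}$ the summand
\[
\sR_t^+\otimes U^{(\sigma_b)}\quad(h=0),\qquad
\sR_h^+\otimes U^{(\sigma_b)}\oplus\sR_h^-\otimes U^{(-\sigma_b)}\quad(h=t/2).
\]
Note that $U^{(\sigma_b)}$ does not contain $\nu_1$. By \eqref{eq:basic} these summands give, respectively,
\[
\Psi_t(P^2)+\sigma_b\Psi_t(\vartheta\,\Psi P)\qquad\text{and}\qquad\Psi_t(P^2)+\sigma_b(2\Psi_h-\Psi_t)(\vartheta\,\Psi P).
\]
The square of $\tau'\otimes U'$ gives the same with $Q$ in place of $P$, and with $\sigma_b$ negated if $h=t/2$. The mixed term $\sR_t^-\otimes U\otimes U'$ gives $2(\Psi_{2t}-\Psi_t)(PQ)$. The sum of the three is \eqref{eq:Jb}.
\end{proof}

\begin{cor}\label{cor:est}
\begin{enumerate}
\item[(i)] $\deg J_b\le2n_b$ and $\|J_b\|=O(N_b)$.
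\item[(ii)] If $J_b\ne0$ then $t\le\deg J(\varphi)$.
\item[(iii)] $M(J_b)\le8n_b^2+4tn_b$.
\item[(iv)] $M(J_\lambda)=8N^2-4(|\lambda_+|-|\lambda_-|)^2+4\sigma N$ for $\lambda\in\sP$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) We have $\deg P,\deg Q,\deg(PQ)\le N_b$. Also $P$ and $Q$ have $O(\sqrt{N_b})$ terms, and $\vartheta[2a]=[1]^2\Psi(\ch\nu_a)$ has norm at most $4a$.

(ii) Every nonzero expression in \eqref{eq:basic} has positive leading coefficient and degree at least $2j$. The polynomial $J(\varphi)$ is a sum of such expressions, and those belonging to $b$ have $2j\ge t$.

(iii) and (iv). At $y=e^s$ we have $P=2s\dim U$, $Q=2s\dim U'$ and $\vartheta=s$, all up to $O(s^3)$. So the first term of \eqref{eq:Jb} has $M=t^2\big(8N_b^2-4(\dim U-\dim U')^2\big)$. The second term has $M=4\sigma_bt^2N_b$ if $h=0$, and $M=-2\sigma_bt^2(\dim U-\dim U')$ if $h=t/2$.
\end{proof}

\subsection{From numbers to rational functions}

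Let $\varphi$ be unramified and write $q=v^2$. A summand $\nu_{2m+1}$ of $\mathfrak g^\vee$ on which $\Frob$ acts by $\pm1$ contributes to \eqref{eq:gamma} the value at $q=\bq$ of $v^{2m+1}(v^m\mp v^{-m})/(v^{m+1}\mp v^{-m-1})$. Thus $\gamma(\varphi)=\gamma(\varphi,\bq)$, where
\begin{equation}\label{eq:sym}
\gamma(\varphi,q)=2^j\,v^{\dim\mbf G}\prod_k(v^k-v^{-k})^{m_k},\qquad\sum_km_k=0,
\end{equation}
with $m_k$ as in Proposition \ref{prop:block}. Hence two such functions are proportional exactly when their polynomials $J$ agree, and the ratio is then a power of $2$.

For arbitrary discrete parameters write $\varphi\approx\varphi'$ if $\gamma(\varphi)/\gamma(\varphi')\in2^\ZZ\bq^{\ZZ/2}$.

\begin{lemma}\label{lem:zs}
If $\varphi\approx\varphi'$ then $\deg(J(\varphi)-J(\varphi'))\le12$. If both parameters are unramified, $\bq\ne2$ and $\gamma(\varphi)/\gamma(\varphi')\in2^\ZZ$, then $J(\varphi)=J(\varphi')$.
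\end{lemma}

\begin{proof}
Zsigmondy's theorem \cite{Zs} says that for $k\ge3$ and $(\bq,k)\ne(2,6)$ there is a prime modulo which $\bq$ has order exactly $k$. This prime divides $\bq^k-1$, but neither $2\bq$ nor any $\bq^l-1$ with $0<l<k$. So the largest $k$ with $m_k\ne m_k'$ is at most $6$, and at most $2$ if $\bq\ne2$. This proves the first assertion.

In the second, \eqref{eq:sym} shows that $((\bq+1)^2/\bq)^{m_2-m_2'}$ is a power of $2$. One of the coprime numbers $\bq$ and $\bq+1$ has an odd prime factor. Therefore $m_2=m_2'$, and then $m_1=m_1'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
By \eqref{eq:HII} and Lemma \ref{lem:zs} we have $J(\varphi)=J(\varphi_\pi)$. So both parameters satisfy \eqref{eq:rat}. The main theorem of \cite{FO} says that, for supercuspidal unipotent $\pi$, the discrete unramified solutions of \eqref{eq:rat} form one orbit under weakly unramified twists.
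\end{proof}

\subsection{The main theorem}

In view of Subsection \ref{sub:unr}, the case $z=2$ of the following statement gives Theorem \ref{thm:main}.

\begin{thm}\label{thm:A}
There is an absolute constant $c>0$ with the following property. Let $0<\kappa<1/4$ and $n\ge n_0(\kappa)$. There are subsets $\sE_1,\sE_2\subset\sP$, independent of $K$, with
\[
\PP_z(\sE_1)\le e^{-c\sqrt n},\qquad\PP_z(\sE_2)\le e^{-n^\kappa}\qquad(z=1,2),
\]
such that the following hold for $\lambda\in\sP$.
\begin{enumerate}
\item[(a)] Let $\lambda\notin\sE_1$ and let $\varphi$ be discrete and unramified. If $\gamma(\varphi,q)/\gamma(\varphi_\lambda,q)$ is constant, or more generally if $\varphi\approx\varphi_\lambda$, then $\varphi$ is a weakly unramified twist of $\varphi_\lambda$.
\item[(b)] Let $\lambda\notin\sE_2$. Then every discrete $\varphi$ with $\varphi\approx\varphi_\lambda$ is a quadratic twist of $\varphi_\lambda$.
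\end{enumerate}
\end{thm}

\begin{rem}
The orbits of discrete unramified parameters under weakly unramified twists, and their adjoint $\gamma$-factors, are unchanged by central isogenies and inner twists \cite[\S4.3]{FO}. Each orbit has at most four elements. So part \textup{(a)} with $z=1$ extends, with a smaller $c$, to every group centrally isogenous to an inner form of $\mbf G$.
\end{rem}

\section{Counting pairs of partitions}\label{sec:count}

From now on $N$ is assumed sufficiently large. Sums and products over $a$ run through the admissible integers.

\subsection{Recovering a pair from its partner}

Let $\mathcal A$ be the rational span of the $[a]$ with $a$ admissible. Let $\od(f)$ be the sum of the terms of $f$ with exponent $\equiv2\pmod4$. For $S\in\mathcal A$ put
\[
\mathcal L(S)=\begin{cases}2\,\Psi(S/[1])&\text{if }\sigma=1,\\ \{2\}\,\Psi(S/[1])&\text{if }\sigma=-1.\end{cases}
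\]
The map $\mathcal L$ is linear and injective, and $\deg\mathcal L(S)\le2\deg S$.

All exponents of $\Psi(P_\lambda Q_\lambda)$ are divisible by $4$. Also $\vartheta\,\Psi S=(\{2\}-2)\Psi(S/[1])$, where the exponents of $S/[1]$ are odd if $\sigma=1$ and even if $\sigma=-1$. Hence
\begin{equation}\label{eq:od}
\od(J_\lambda)=\od(D_\lambda^2)-\mathcal L(S_\lambda).
\end{equation}

\begin{definition}
Fix an integer $L\ge6$. The \emph{tail} of a pair is the pair formed by its parts greater than $L$. A pair $\lambda$ is \emph{degenerate} if there is a nonzero $E\in\mathcal A$ with $\deg E\le L$ and $\deg\od(ED_\lambda)\le2L$.
\end{definition}

The next proposition is the key step.

\begin{prop}\label{prop:key}
Let $\lambda,\mu,\lambda',\mu'$ be pairs with $J_\lambda-J_\mu=J_{\lambda'}-J_{\mu'}$ and $D_\mu=D_{\mu'}$. Suppose that $\lambda$ and $\lambda'$ have the same tail, and likewise $\mu$ and $\mu'$. If $\lambda$ is not degenerate and $S_\lambda\ne S_\mu$, then $\lambda=\lambda'$.
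\end{prop}

\begin{proof}
Put $T=S_\lambda-S_\mu$, $T'=S_{\lambda'}-S_{\mu'}$ and $E=D_\lambda-D_{\lambda'}$. By the assumption on tails, $E$ and $T-T'$ have degree at most $L$. Since $D_\lambda^2-D_{\lambda'}^2=2ED_\lambda-E^2$, formula \eqref{eq:od} gives
\[
2\od(ED_\lambda)=\od(E^2)+\mathcal L(T-T').
\]
The right-hand side has degree at most $2L$. As $\lambda$ is not degenerate, $E=0$. The same equation then gives $T=T'$.

By \eqref{eq:J} the hypothesis now reduces to $S_\lambda^2-S_\mu^2=S_{\lambda'}^2-S_{\mu'}^2$, that is, to $T(2S_\lambda-T)=T(2S_{\lambda'}-T)$. Since $T\ne0$, we get $S_\lambda=S_{\lambda'}$. Together with $E=0$ this proves $\lambda=\lambda'$.
\end{proof}

The excluded case $S_\lambda=S_\mu$ is elementary.

\begin{lemma}\label{lem:sameS}
Suppose that $\lambda$ is not degenerate, $S_\lambda=S_\mu$ and $\deg(J_\lambda-J_\mu)\le12$. Then $\mu=(\lambda_+,\lambda_-)$ or $\mu=(\lambda_-,\lambda_+)$.
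\end{lemma}

\begin{proof}
Put $W=(D_\lambda-D_\mu)(D_\lambda+D_\mu)$, so that $J_\lambda-J_\mu=W-\frac12\Psi W$. Non-degeneracy implies $\deg D_\lambda>L$. If $W\ne0$, then $\deg W\ge\deg D_\lambda$, and $J_\lambda-J_\mu$ has degree $2\deg W>12$. Hence $W=0$ and $D_\mu=\pm D_\lambda$.
\end{proof}

\subsection{The number of pairs with a partner}

For $z>0$ put
\[
\Lambda(z)=\int_0^\infty\log(1+ze^{-x})\,dx=-\mathrm{Li}_2(-z).
\]
Admissible integers are spaced by $2$, so for fixed $z$ and all $\beta>0$,
\begin{equation}\label{eq:Lambda}
\sum_a\log(1+ze^{-\beta a})=\frac{\Lambda(z)}{2\beta}+O(1).
\end{equation}
We have $\Lambda(z)=\sum_{k\ge1}(-1)^{k-1}z^k/k^2$ for $z\le1$, and $\Lambda(z)+\Lambda(1/z)=\pi^2/6+\frac12\log^2z$. These give
\begin{equation}\label{eq:values}
\begin{aligned}
2\sqrt{\Lambda(1)}&=1.8137\ldots,&\qquad 2\sqrt{\Lambda(2)}&=2.3972\ldots,\\
2\sqrt{\Lambda(4)}&=3.0789\ldots,&\sqrt{2\Lambda(2)}&=1.6951\ldots .
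\end{aligned}
\end{equation}

\begin{lemma}\label{lem:upper}
\begin{enumerate}
\item[(i)] $\sum_{|\lambda|\le m}z^{\ell(\lambda)}\le\exp(2\sqrt{\Lambda(z)m}+O(1))$. This holds whichever parities are prescribed for the parts of the two partitions.
\item[(ii)] The pairs of size at most $N$ give at most $\exp(\sqrt{2\Lambda(2)N}+O(1))$ different polynomials $D_\lambda$.
\item[(iii)] For each $\delta>0$ there is $A>0$ such that, for $L=\lceil A\sqrt N\rceil$, these pairs have at most $e^{\delta\sqrt N}$ different tails.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (i) is at most $e^{\beta m}\prod_a(1+ze^{-\beta a})^2$, with the obvious change for other parities. In (ii) we have $D_\lambda=\sum d_a[a]$ with $d_a\in\{0,\pm1\}$ and $\sum a|d_a|\le N$. So the number is at most $e^{\beta N}\prod_a(1+2e^{-\beta a})$. In both cases apply \eqref{eq:Lambda} and minimize over $\beta$.

The number in (iii) is at most
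\[
e^{\beta N}\prod_{a>L}(1+e^{-\beta a})^2\le\exp\big(\beta N+2e^{-\beta L}/\beta\big).
\]
Take $\beta=\delta/(2\sqrt N)$ and then $A$ large.
\end{proof}

\emph{We now fix $L=\lceil A\sqrt N\rceil$, with $A$ chosen for $\delta=0.002$.} For a Laurent polynomial $\Xi$, let $\sX(\Xi)$ be the set of non-degenerate $\lambda\in\sP$ for which there is a pair $\mu$ with
\[
|\mu|\le N,\qquad S_\mu\ne S_\lambda,\qquad J_\lambda-J_\mu=\Xi .
\]

\begin{cor}\label{cor:X}
We have $|\sX(\Xi)|\le e^{1.7\sqrt N}$, uniformly in $\Xi$.
\end{cor}

\begin{proof}
Choose one $\mu$ for each $\lambda\in\sX(\Xi)$. By Proposition \ref{prop:key}, $\lambda$ is determined by $D_\mu$ and the tails of $\lambda$ and $\mu$. Now use Lemma \ref{lem:upper} and $1.6952+0.004<1.7$.
\end{proof}

\subsection{Random pairs}

We use Fristedt's device \cite{Fr} of conditioning a product measure. Fix $z\in\{1,2\}$. For $\beta>0$ let $\BB$ be the law of the random pair in which each admissible $a$ enters each of $\lambda_+$ and $\lambda_-$ independently, with probability $p_a=ze^{-\beta a}/(1+ze^{-\beta a})$. Thus
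\begin{equation}\label{eq:B}
\BB(\lambda)=z^{\ell(\lambda)}e^{-\beta|\lambda|}\prod_a(1+ze^{-\beta a})^{-2},
\end{equation}
and $\PP_z$ is $\BB$ conditioned on $\sP$.

\begin{lemma}\label{lem:cond}
There is $\beta\asymp N^{-1/2}$ for which $\BB(\sP)\ge e^{-O(\log^2N)}$.
\end{lemma}

\begin{proof}
Put $B=\lfloor\sqrt N\log^2N\rfloor$. By continuity we can choose $\beta$ with $\BB(|\lambda|\le N-4B)=1/2$. As $\beta\to0$, the size has mean $\asymp\beta^{-2}$ and variance $O(\beta^{-3})$. So Chebyshev's inequality gives $\beta\asymp N^{-1/2}$. In particular, a part greater than $B$ occurs with probability $o(1)$.

Take two independent samples. With probability $1/4-o(1)$, the first has size at most $N-4B$, the second has size greater than $N-4B$, and neither has a part greater than $B$. For $0\le i\le B$ form the pair that takes its parts $\le i$ from the second sample and its other parts from the first. Each of these pairs has law $\BB$, and consecutive sizes differ by at most $2B$. Hence the event
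\[
N-6B<|\lambda|\le N-4B,\qquad\text{no part is greater than }B,
\]
has probability at least $1/(5B+5)$.

Every pair in this event can be completed to an element of $\sP$ by adding parts greater than $B$. If $\sigma=1$, add the part $N-|\lambda|$ to $\lambda_+$. If $\sigma=-1$, first correct the parity of $|\lambda_-|$ if necessary, by adding the odd element of $\{B+1,B+2\}$. The remaining deficit is at least $3B-2$. It is a sum of one or two distinct odd numbers greater than $B$, which we add to $\lambda_+$. This completion is injective, and by \eqref{eq:B} it multiplies probabilities by at least $e^{-6\beta B}$.
\end{proof}

\begin{prop}\label{prop:rare}
There is an absolute constant $c_1>0$ such that the following hold for $z=1,2$.
\begin{enumerate}
\item[(i)] A subset of $\sP$ with at most $e^{1.71\sqrt N}$ elements has $\PP_z$-measure at most $e^{-c_1\sqrt N}$.
\item[(ii)] The degenerate pairs in $\sP$ have $\PP_z$-measure at most $e^{-c_1\sqrt N}$.
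\item[(iii)] Fix $0<\alpha<1/4$ and put $H=N^{1/2+\alpha}$. Outside a set of $\PP_z$-measure at most $e^{-c_1N^\alpha}$, we have
\begin{equation}\label{eq:typ}
\text{all parts of $\lambda$ are at most }H,\qquad(|\lambda_+|-|\lambda_-|)^2\le NH .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $\beta N+\Lambda(z)/\beta\ge2\sqrt{\Lambda(z)N}$. So \eqref{eq:Lambda}, \eqref{eq:B} and Lemma \ref{lem:cond} give
\[
\sum_{\lambda\in\sP}z^{\ell(\lambda)}\ge\exp\big(2\sqrt{\Lambda(z)N}-O(\log^2N)\big).
\]
For $z=1$ the claim follows from \eqref{eq:values}, since $1.71<1.8137$. For $z=2$ apply the Cauchy--Schwarz inequality and Lemma \ref{lem:upper}(i) with $z=4$. The sum of $2^{\ell(\lambda)}$ over the subset is then at most
\[
\exp\big(\tfrac12(1.71+3.079)\sqrt N\big)=e^{2.3945\sqrt N},
\]
and $2.3945<2.3972$.

By Lemma \ref{lem:cond} it suffices to prove (ii) and (iii) for $\BB$. Write $D_\lambda=\sum d_a[a]$. Under $\BB$ the $d_a$ are independent, and each of the values $\pm1$ has probability $p_a(1-p_a)$.

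(ii) The argument resembles the usual estimate for the linear complexity of a random sequence (cf.\ \cite{Ru}). Since $\beta L=O(1)$, there is a constant $\varepsilon>0$ such that no $d_a$ with $a\le11L$ takes any one value with probability greater than $1-\varepsilon$.

Fix an admissible $k\le L$. Suppose that $\lambda$ is degenerate by virtue of $E=[k]+\sum_{j<k}e_j[j]$. The coefficient of $y^m$ in $ED_\lambda$ vanishes for each of the $2L$ integers $m\equiv2\pmod4$ with $2L<m\le10L$. That is,
\begin{equation}\label{eq:rec}
d_{m+k}=d_{m-k}+\sum_{j<k}e_j(d_{m-j}-d_{m+j}).
\end{equation}
Consider these equations in increasing order of $m$. Let $\mathcal E_m$ be the affine space of rational vectors $(e_j)$ satisfying the equations preceding the one for $m$. Both $\mathcal E_m$ and the right-hand side of \eqref{eq:rec} are determined by the $d_a$ with $a<m+k$. Call $m$ \emph{forced} if $\mathcal E_m$ is nonempty and the right-hand side is constant on it.

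If the system has a solution, each unforced equation lowers the dimension by one. There are fewer than $L$ unknowns, so at least $L$ equations are forced. At each of them $d_{m+k}$ must take a value prescribed by the earlier $d_a$, which has conditional probability at most $1-\varepsilon$. So the system is solvable with probability at most $(1-\varepsilon)^L$. Summing over $k$ gives the bound $L(1-\varepsilon)^L$.

(iii) A part greater than $H$ occurs with probability at most $2ze^{-\beta H}/\beta$. Next, $|\lambda_+|-|\lambda_-|=\sum ad_a$. For $|s|\le\beta/2$, the expectation of $\exp(s\sum ad_a)$ is
\[
\prod_a\big(1+2p_a(1-p_a)(\cosh(sa)-1)\big)\le\exp\Big(zs^2\sum_aa^2e^{-\beta a/2}\Big)\le\exp(Cs^2N^{3/2}),
\]
with $C$ absolute. Markov's inequality with $s=\pm N^{\alpha/2-3/4}/(2C)$ shows that $|\sum ad_a|>\sqrt{NH}$ has probability at most $2\exp(-N^\alpha/(4C))$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

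By Lemma \ref{lem:zs} and Corollary \ref{cor:est}(i), there is an absolute constant $C_0$ such that $\varphi\approx\varphi_\lambda$ implies
\begin{equation}\label{eq:X0}
J_\lambda-J(\varphi)\in\mathcal X_0:=\Big\{\sum_{k=1}^6c_k[k]^2\ :\ c_k\in\ZZ,\ |c_k|\le C_0N\Big\}.
\end{equation}

\subsection{Comparison with unramified parameters}

\begin{proof}[Proof of Theorem \ref{thm:A}(a)]
Let $\sE_1$ be the union of the degenerate pairs in $\sP$ and the sets $\sX(\Xi)$ with $\Xi\in\mathcal X_0$. We have $|\mathcal X_0|=O(N^6)$. So Corollary \ref{cor:X} and Proposition \ref{prop:rare}(i),(ii) give $\PP_z(\sE_1)\le2e^{-c_1\sqrt N}$.

Let $\lambda\notin\sE_1$ and $\varphi_\mu\approx\varphi_\lambda$. Then $\Xi=J_\lambda-J_\mu$ lies in $\mathcal X_0$. Since $\lambda\notin\sX(\Xi)$, we must have $S_\mu=S_\lambda$. By Lemma \ref{lem:sameS}, $\mu$ is $\lambda$ up to interchanging the two partitions. This interchange is the twist by $\omega$.
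\end{proof}

\subsection{Comparison with arbitrary discrete parameters}

Choose $\alpha$ with $\kappa<\alpha<1/4$ and put $H=N^{1/2+\alpha}$. By a \emph{block polynomial} we mean any polynomial \eqref{eq:Jb}, built from data $t,h,\sigma_b$ and two partitions, each with distinct parts of one parity. We do not require that it arise over $K$. Corollary \ref{cor:est}(i) holds for all block polynomials.

Let $\mathcal X$ be the set of sums $\Xi_0+\sum_bJ_b$, where $\Xi_0\in\mathcal X_0$ and the $J_b$ are block polynomials with $\sum n_b\le3H$. Let $\mathcal Y$ be the set of block polynomials with $t\ge2$ and $n_b\le N$.

\begin{lemma}\label{lem:XY}
We have $|\mathcal X|=e^{o(\sqrt N)}$ and $|\mathcal Y|\le e^{1.3\sqrt N}$.
\end{lemma}

\begin{proof}
Consider the sum of $\Xi_0$ and the $J_b$ with $n_b\le H^{2/3}$. It is invariant under $y\mapsto y^{-1}$, has degree at most $2H^{2/3}$, and has integer coefficients of size $O(N)$. So there are $\exp(O(H^{2/3}\log N))$ possibilities for it.

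At most $3H^{1/3}$ blocks remain. There are $N^{O(H^{1/3})}$ choices for their data $t,h,\sigma_b,N_b$ and their parities. For these blocks $\sum\sqrt{n_b}\le3H^{2/3}$, so by Lemma \ref{lem:upper}(i) there are $\exp(O(H^{2/3}))$ choices for their partitions. Since $\alpha<1/4$, we have $H^{2/3}\log N=o(\sqrt N)$.

An element of $\mathcal Y$ has $N_b\le N/2$. Lemma \ref{lem:upper}(i) gives $|\mathcal Y|\le N^{O(1)}e^{\sqrt{2\Lambda(1)N}}$, and $\sqrt{2\Lambda(1)}<1.29$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(b)]
Let $\sE_2$ be the union of the following sets:
\begin{enumerate}
\item[(1)] $\sE_1$;
\item[(2)] the set of $\lambda\in\sP$ violating \eqref{eq:typ};
\item[(3)] the sets $\sX(\Xi)$ with $\Xi\in\mathcal X$;
\item[(4)] the set of $\lambda\in\sP\setminus\sE_1$ with $J_\lambda\in\mathcal X+\mathcal Y$.
\end{enumerate}
By part (a), the map $\lambda\mapsto J_\lambda$ is at most two-to-one on $\sP\setminus\sE_1$. So Corollary \ref{cor:X} and Lemma \ref{lem:XY} show that (3) and (4) together have at most $e^{1.71\sqrt N}$ elements. Proposition \ref{prop:rare} now gives $\PP_z(\sE_2)\le e^{-n^\kappa}$.

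Let $\lambda\notin\sE_2$ and $\varphi\approx\varphi_\lambda$. We first show that one block of $\varphi$ is dominant. By \eqref{eq:typ} and \eqref{eq:X0} we have $\deg J(\varphi)\le4H$. So every block with $J_b\ne0$ has $t\le4H$, by Corollary \ref{cor:est}(ii). Let $b_0$ be a block for which $n_{b_0}$ is maximal. Parts (iii) and (iv) of the same corollary, with \eqref{eq:typ} and \eqref{eq:X0}, give
\[
8N^2-4NH-O(N)\le M(J(\varphi))\le\sum_b(8n_b^2+16Hn_b)\le8Nn_{b_0}+16NH .
\]
Hence $n_{b_0}\ge N-3H$. The other blocks therefore have $\sum n_b\le3H$, and
\[
\Xi:=J_\lambda-J_{b_0}\in\mathcal X .
\]

Since $\lambda$ is not in the set (4), the block $b_0$ has $t=1$. Then $N_{b_0}>N/2$, which forces $\dim\tau=1$. So $\tau$ is a character with $\tau^2=1$, and $\tau'=\omega\tau$, $h=0$, $\sigma_{b_0}=\sigma$. Thus $J_{b_0}=J_\mu$, where $\mu$ is the pair formed by the partitions of $b_0$, and $|\mu|\le N$.

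Since $\lambda\notin\sX(\Xi)$, we have $S_\mu=S_\lambda$. In particular $|\mu|=N$, so $b_0$ is the only block and $\Xi\in\mathcal X_0$. By Lemma \ref{lem:sameS}, $\mu$ is $\lambda$ up to interchange. Hence $\varphi$ is the twist of $\varphi_\lambda$ by $\tau$ or by $\omega\tau$.
\end{proof}

\subsection{Sharpness for orthogonal groups}

We finally prove Theorem \ref{thm:sharp}. The construction multiplies two identities of the type $f^2-g^2=\Psi(f-g)$. Such identities are familiar from the Selfridge--Straus problem of recovering a multiset from its pairwise sums \cite{SS}.

Fix $F\in\mathcal A$ and integers $r,s$. For $x\in\{r,s\}$ and an integer $u$ put
\[
Y_x=(\{r\}+\{s\})\{1\}\Psi F-\sigma[1]\{x\},\qquad P_{u,x}=\{u\}Y_x-F .
\]

\begin{lemma}\label{lem:swap}
For all integers $u,u'$ we have $J(P_{u,r},P_{u',s})=J(P_{u,s},P_{u',r})$.
\end{lemma}

\begin{proof}
Put $\Theta=2\Psi F-\sigma\vartheta$. Up to a summand depending only on $F$,
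\[
J(P-F,Q-F)=P^2+Q^2-\Theta\,\Psi(P+Q)+2\Psi(PQ)-2PQ .
\]
We apply this with $(P,Q)=(\{u\}Y_r,\{u'\}Y_s)$ and with $(P,Q)=(\{u\}Y_s,\{u'\}Y_r)$. The product $PQ$ is the same in both cases. So the two sides of the asserted identity differ by
\[
(\{u\}^2-\{u'\}^2)(Y_r^2-Y_s^2)-\Theta\,\Psi(\{u\}-\{u'\})\,\Psi(Y_r-Y_s).
\]
Now $\{u\}^2-\{u'\}^2=\Psi(\{u\}-\{u'\})$. Also
\[
Y_r+Y_s=(\{r\}+\{s\})\{1\}\Theta,\qquad Y_r-Y_s=-\sigma[1](\{r\}-\{s\}),
\]
so $Y_r^2-Y_s^2=\Theta\,\Psi(Y_r-Y_s)$. The difference therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) \emph{The data.} Let $j$ be large and put $g=16j$. Let $m$ be the one of $10g$ and $10g+1$ that is not admissible. Take
\[
r=m+3g,\qquad s=m-3g,\qquad u=2g,\qquad u'=4g .
\]
Write $I(x;i,k)$ for the set of admissible integers strictly between $x+\sigma ig$ and $x+\sigma kg$. For any subset $Z\subset I(3m;0,1)$, let $F=\sum[a]$, summed over $a\in I(m;0,1)\cup Z$. Let $|F|$ be the sum of these $a$.

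(2) \emph{The four polynomials in Lemma \ref{lem:swap} come from partitions.} Let $(u_0,w)$ be $(u,5)$ or $(u',7)$. Then
\[
\{u_0\}(\{r\}+\{s\})=\{m\}(\{g\}+\{wg\}).
\]
We have $\{1\}\Psi[a]=[2a-1]+[2a+1]$ and $\{k\}[a]=[a-k]+[a+k]$. Hence $\{u_0\}(\{r\}+\{s\})\{1\}\Psi F$ is the sum of $[a]$ over the following sets, where $i$ takes the four values $\pm1,\pm w$:
\[
I(m;i,i+2),\quad I(3m;i,i+2),\quad\text{a subset of }I(5m;i,i+2),\quad\text{a subset of }I(7m;i,i+2).
\]
These intervals are disjoint and lie in the positive axis, because $w\in\{5,7\}$ and $m\ge10g$. Subtracting $F$ deletes the subsets $I(m;0,1)\subset I(m;-1,1)$ and $Z\subset I(3m;-1,1)$. For each of the four points $k=m\pm g,\ m\pm wg$, the remaining set contains $k+\sigma$ but not $k-\sigma$.

The last term of $P_{u_0,x}$ is
\[
-\sigma[1]\{u_0\}\{x\}=\sum_{k=x\pm u_0}\big([k-\sigma]-[k+\sigma]\big).
\]
For $x=r$ and for $x=s$, the numbers $x\pm u_0$ are two of the four points above. So this term replaces two parts $k+\sigma$ by the unused numbers $k-\sigma$. Thus each $P_{u_0,x}$ comes from a partition with distinct admissible parts, of size
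\[
n=32|F|-|F|-4\sigma=31|F|-4\sigma .
\]

(3) \emph{The two parameters.} Let $\lambda$ and $\mu$ be the pairs given by $(P_{u,r},P_{u',s})$ and $(P_{u,s},P_{u',r})$. They are parameters for $\mbf{SO}_{2n+1}$ if $\sigma=1$. If $\sigma=-1$, they are parameters for $\mbf{SO}_{2n}$ when $n$ is even and for $\mbf{SO}^*_{2n}$ when $n$ is odd. By Lemma \ref{lem:swap} and \eqref{eq:sym}, their $\gamma$-factors differ by a power of $2$. They are not twists of each other, because
\[
S_\lambda-S_\mu=(\{u\}-\{u'\})(Y_r-Y_s)\ne0 .
\]
For fixed $j$, different sets $Z$ give different $\lambda$, since $Z=I(3m;0,1)\setminus\lambda_+$.

(4) \emph{The number of choices.} The set $I(3m;0,1)$ is an arithmetic progression with $8j$ terms, all between $29g$ and $31g+3$. Split its first $4j$ terms into $j$ groups of four consecutive terms. From each group put into $Z$ either the outer two terms or the inner two. These $2^j$ choices all have the same sum. Together with $I(m;0,1)$ they contribute $c_\sigma j^2+O(j)$ to $|F|$, for a constant $c_\sigma>0$.

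Now add $k$ of the last $4j$ terms, where $j\le k\le3j$. For fixed $k$, the possible sums fill a progression of difference $2$ and span $2k(4j-k)\ge6j^2$. Increasing $k$ by one moves its first term by $O(j)$, and changes the parity if $\sigma=-1$. So for large $j$ these sums include every integer in $[32jg,86jg]$ if $\sigma=-1$, and every even integer in this interval if $\sigma=1$.

The resulting ranges for $|F|$ overlap for consecutive large $j$. Hence every large integer, required to be even if $\sigma=1$, equals $|F|$ for at least $2^j$ sets $Z$, for some $j\asymp\sqrt{|F|}$. The corresponding values $n=31|F|-4\sigma$ are all the large integers in the three residue classes of the theorem.
\end{proof}

\end{document}
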